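\documentclass[12pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\del}{\partial}
\newcommand{\delb}{\bar{\partial}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}

\begin{document}
\title[Pluriclosed manifolds with split tangent]{On the uniformization of pluriclosed manifolds with split tangent}
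\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the universal cover of a compact pluriclosed manifold, of any
dimension, whose tangent bundle is the sum of two integrable holomorphic
sub-bundles. It is a product $X^+\times X^-$ with a locally finite union of
products of hypersurfaces removed, and the torsion $3$-form has a non-zero
period around each removed component. This carries Beauville's dichotomy for
surfaces to all dimensions, and it extends the recent solution of his splitting
conjecture beyond K\"ahler manifolds. As an application, a compact generalized
K\"ahler manifold with split tangent and finite fundamental group is a finite
quotient of a product of K\"ahler manifolds. We compute its split type
cohomology and its metric cone.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the global structure of compact complex manifolds, in general
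non-K\"ahler, which are locally products. The condition under study is the
following.

\begin{defn}\label{def:split}
A connected complex manifold $M$ has \emph{integrable split tangent} if
\[
T^{1,0}M=T^+\oplus T^-,
\]
where $T^+$ and $T^-$ are holomorphic sub-bundles of positive ranks $k$ and $l$,
each closed under the Lie bracket.
\end{defn}

On a surface integrability is automatic, and Beauville \cite[Theorem C]{Be} found
a dichotomy in the compact case. Either the universal cover is a product of two
Riemann surfaces, or it is $\C^2\setminus\{0\}$ and the surface is a diagonal
Hopf surface. This result underlies the classification of generalized K\"ahler
surfaces with split tangent by Apostolov and Gualtieri \cite{AG}. It also
underlies the work of Fang and Jordan \cite{FJ} on metric cones and canonical
metrics, which points to higher dimensions as a further direction.

For compact K\"ahler manifolds of any dimension, Beauville conjectured that the
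universal cover is a product. This was proved in September 2026 \cite{OA}. To our
knowledge, no structure theorem has been available for non-K\"ahler manifolds of
dimension greater than two; the gap is noted by Ornea and Verbitsky \cite{OV}. We
prove such a theorem for all pluriclosed manifolds. Roughly, it says that the
puncture seen in the Hopf surface is the only way in which splitting can fail.

\subsection{Notations and setups}

First, we write $\FF^\pm$ for the foliation tangent to $T^\pm$, and we put
$d^c=\ii(\delb-\del)$. A Hermitian form $\omega$ is \emph{pluriclosed} if
$dd^c\omega=0$. Its \emph{torsion} $H=d^c\omega$ is then a closed $3$-form. Every
compact surface carries a pluriclosed metric \cite{Ga}. We do not assume that
$T^+$ and $T^-$ are orthogonal, or that the leaves are K\"ahler.

Second, we describe the sets that will be removed from a product. By a
\emph{hypersurface} we mean a closed analytic subset of pure codimension one,
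possibly empty.

\begin{defn}
Let $X^+$ and $X^-$ be complex manifolds. A closed set $Z\subset X^+\times X^-$
is a \emph{split set} if every point has a neighborhood $V^+\times V^-$ in which
$Z$ is a finite union of products $D^+\times D^-$ of hypersurfaces
$D^\pm\subset V^\pm$.
\end{defn}

A non-empty split set is analytic of pure codimension two. In a product of two
curves, the split sets are the closed discrete sets. For any subset $Z$ of a
product we write $Z_y=\{x:(x,y)\in Z\}$ and $Z^x=\{y:(x,y)\in Z\}$.

Third, we name the maps that respect the splitting.

\begin{defn}
A holomorphic map $F$ from an open subset of $X^+\times X^-$ to $M$ is
\emph{split} if $dF(TX^+)\subset T^+$ and $dF(TX^-)\subset T^-$.
\end{defn}

\subsection{A uniformization theorem in all dimensions}

Our main result is the following.

\begin{thm}[Uniformization]\label{thm:main}
Let $(M,\omega)$ be a compact pluriclosed manifold with integrable split tangent.
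Then there are simply connected complex manifolds $X^+$ and $X^-$ of dimensions
$k$ and $l$, a split set $Z\subset X^+\times X^-$, and a split map
\[
F:(X^+\times X^-)\setminus Z\longrightarrow M
\]
which is a universal covering map. Moreover:
\begin{enumerate}
\item One may take for $X^\pm$ the universal covers of the leaves of $\FF^\pm$
through almost any point of $M$. The action of $\pi_1(M)$ extends to a diagonal
action on $X^+\times X^-$.
\item Each irreducible component of $Z$ is a product $D^+\times D^-$ of
irreducible hypersurfaces $D^\pm\subset X^\pm$.
\item If $S$ is a small $3$-sphere linking an irreducible component of $Z$, then
$\int_S F^*H\neq0$.
\end{enumerate}
\end{thm}

The last statement makes the failure of splitting visible in topology.

\begin{cor}\label{cor:split}
In Theorem \ref{thm:main} the set $Z$ is empty, so that the universal cover of
$M$ is $X^+\times X^-$, in each of the following cases:
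\begin{enumerate}
\item $H$ integrates to zero over every smooth map $S^3\to M$; for instance, $H$
is exact or $M$ is aspherical;
\item $\pi_1(M)$ is finite;
\item $k=1$ and $b_1(M)=0$.
\end{enumerate}
More precisely, if $k=1$ and $Z\neq\emptyset$, then $X^+\cong\C$ and $b_1(M)>0$.
\end{cor}

The case $H=0$ is the theorem of \cite{OA}. The case $k=l=1$ of Theorem
\ref{thm:main} gives Beauville's dichotomy without using the classification of
surfaces; see Remark \ref{rem:surface}. The theorem is false without the
pluriclosed hypothesis; see Example \ref{ex:sl2}.

\subsection{Generalized K\"ahler manifolds and the structure of cohomology}

A \emph{generalized K\"ahler structure with split tangent} consists of a metric
$g$ and two commuting $g$-orthogonal complex structures $I$ and $J\neq\pm I$ such
that $d^c_I\omega_I=-d^c_J\omega_J$ and $dd^c_I\omega_I=0$ \cite{GHR}. By
\cite[Theorem 4]{AG}, the sub-bundles $T^\pm$ on which $J=\pm I$ are holomorphic,
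integrable and orthogonal, and $g$ is K\"ahler on the leaves. So Theorem
\ref{thm:main} applies to $(M,I,\omega_I)$.

We recall the cohomology attached to this geometry by Streets \cite{St}, which is
studied for surfaces in \cite{FJ}. Let $\Box=\ii(\del_+\delb_+-\del_-\delb_-)$.
Consider the real $(1,1)$-forms $\phi=\phi^++\phi^-$, with $\phi^\pm$ a
$(1,1)$-form on $T^\pm$, which are pluriclosed and are closed along the leaves.
Their quotient by $\{\Box u:u\in C^\infty(M,\R)\}$ is the \emph{split type
cohomology} $\mathcal H(M)$. The classes with a positive representative form the
\emph{positive cone} $\mathcal P(M)$.

\begin{thm}\label{thm:GK}
Let $M$ be a compact generalized K\"ahler manifold with split tangent.
\begin{enumerate}
\item The universal cover of $M$ is the complement of a split set $Z$ in a
product of two complete K\"ahler manifolds. We have $Z=\emptyset$ if and only if
$H$ integrates to zero over every smooth map $S^3\to M$.
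\item If $\pi_1(M)$ is finite, then $M$ is a finite quotient of a product of two
compact K\"ahler manifolds, and $\omega_I=\omega_K+\Box u$, where $\omega_K$ is a
K\"ahler metric which is locally a product. There is a natural isomorphism
$\mathcal H(M)\cong H^{1,1}(M,\R)$ which maps $\mathcal P(M)$ onto the K\"ahler
cone.
\end{enumerate}
\end{thm}

In particular, every simply connected compact example is a $\Box u$ deformation
of a K\"ahler product. Part (2) is a counterpart, in all dimensions, of the
description of $\mathcal H$ and $\mathcal P$ in \cite[Theorems 1.6, 1.8 and
1.9]{FJ}. Combined with \cite{DP}, it describes $\mathcal P(M)$ by intersection
numbers.

\subsection{An extension theorem}

The analytic content of the paper is the following statement. No rank condition
is imposed on the maps.

\begin{thm}\label{thm:cross}
Let $M$ be as in Theorem \ref{thm:main}. Let $X^\pm$ be any simply connected
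complex manifolds, and let $f_\pm:X^\pm\to M$ be holomorphic maps tangent to
$T^\pm$ with $f_+(x_0)=f_-(y_0)$. Then there are a split set $Z$ with
$Z_{y_0}=\emptyset=Z^{x_0}$ and a split map $F:(X^+\times X^-)\setminus Z\to M$
such that $F(\cdot,y_0)=f_+$ and $F(x_0,\cdot)=f_-$.
\end{thm}

We comment on the proof. Its outline is that of the K\"ahler case \cite{OA}: one
works with split maps of two variables, crosses boundary points whose complex
tangent is oblique by means of a small area lemma and a Hartogs type theorem of
Ivashkovich, and then passes to arbitrary paths by a grid. Three steps need new
arguments.

First, in \cite{OA} the equation $d\omega=0$ bounds the areas of discs tangent to
the boundary. This use of Stokes' theorem is not available here. We replace it by
a weighted energy estimate on the region between two tangent spheres (Proposition
\ref{prop:energy}), which we combine with the superharmonicity of the Hartogs
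radius.

Second, singularities do occur, and Ivashkovich's theorem only confines them to a
thin closed set. We show that near a singular point the holonomy forces areas to
grow logarithmically, at a rate bounded below in terms of $M$ (Proposition
\ref{prop:growth}). This leads to the analyticity of $Z$, and then to its product
form.

Third, some leaves are too small to serve as the factors $X^\pm$. The two
invariant elliptic curves of a Hopf surface are examples. We prove that such
leaves fill a set of measure zero.

\subsection{Remarks on related works}

Before \cite{OA}, cases of Beauville's conjecture were proved by Beauville
\cite{Be}, Druel \cite{Dr}, Campana and Peternell \cite{CP}, Brunella, Pereira
and Touzet \cite{BPT}, and H\"oring \cite{Ho}, among others. All of these
higher-dimensional results assume that the manifold is K\"ahler.

The link between pluriclosed metrics, $3$-spheres and the failure of Hartogs
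extension is due to Ivashkovich \cite{Iv}. From him we also take the idea of
studying the area of a family of discs as a potential. The use of Lelong numbers
in extension problems for maps goes back to Siu.

Non-K\"ahler generalized K\"ahler manifolds with split tangent exist in all
dimensions greater than one; see Brienza and Fino \cite{BF} and the references
there. For the pluriclosed flow in this setting see \cite{St}. Streets \cite{St2}
has recently determined its existence time on K\"ahler manifolds, and by Theorem
\ref{thm:GK} these include all examples with finite fundamental group.

\subsection{Future problems}

Theorem \ref{thm:main} describes the universal cover, but not the groups that can
act on it. When $Z\neq\emptyset$ and $\dim M\geq3$, we do not know whether $Z$
has finitely many components modulo $\pi_1(M)$, or whether $b_1(M)>0$ when
$k,l\geq2$. It would also be of interest to compute $\mathcal P(M)$ from
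$X^\pm$ and $Z$ when $\pi_1(M)$ is infinite.

The paper is arranged as follows. Section 2 collects background. Section 3
contains the two a priori estimates. Theorem \ref{thm:cross} is proved for the
bidisc in Section 4 and in general in Section 5. Theorem \ref{thm:main} is proved
in Section 6. Section 7 contains the applications and some examples.

\section{Relevant Background}

Throughout, $(M,\omega)$ is as in Theorem \ref{thm:main}, and $\Delta$ is the
unit disc. Distances, balls $B(m,r)$ and areas in $M$ are taken with respect to
$\omega$. Simply connected manifolds are understood to be connected.

By the Frobenius theorem, $M$ is covered by finitely many \emph{boxes}. These are
charts $B=B^+\times B^-$, with $B^\pm$ Euclidean balls, in which $T^\pm=TB^\pm$.
We may assume that each chart extends past its closure. Fix $C_0\geq2$ and
$\eps_0>0$ such that, in each box, the distance of $M$ and the Euclidean distance
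differ by a factor of at most $C_0$, and such that every ball $B(m,2\eps_0)$ lies
in a box.

In a box, a split map has locally the form $(\varphi(x),\psi(y))$. Hence two
germs $f_\pm$ tangent to $T^\pm$ with $f_+(x_0)=f_-(y_0)$ are the restrictions to
the axes of a unique split germ at $(x_0,y_0)$. By the identity theorem, tangency
to $T^\pm$ persists under analytic continuation.

We need two standard facts about curves. The first is Lelong's inequality,
applied in a box. The second follows from the mean value inequality
\cite[Lemma 4.3.1]{MS}. Neither uses $d\omega=0$.

\begin{lem}\label{lem:curves}
There are $a_0>0$ and $\eps_1>0$ with the following properties.
\begin{enumerate}
\item If $W\subset\C$ is a domain and $f:W\to B(m,\eps_0)$ is a proper
holomorphic map whose image contains $m$, then $\int_Wf^*\omega\geq a_0$.
\item If $f:\Delta\to M$ is holomorphic and $\int_\Delta f^*\omega<\eps_1$, then
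$f(\frac78\Delta)$ has diameter less than $\eps_0$.
\end{enumerate}
\end{lem}

Next we introduce the class of maps that we shall continue.

\begin{defn}
Let $O\subset X^+\times X^-$ be open. An \emph{admissible map} on $O$ is a split
map $F:O\setminus Z(F)\to M$, where $Z(F)$ is closed in $O$ and is locally
contained in a product of two hypersurfaces. We always remove from $Z(F)$ the
points across which $F$ extends holomorphically, and we call $Z(F)$ the
\emph{singular set}.
\end{defn}

If $X^\pm$ are curves, an admissible map is a split map with isolated
singularities. If $O$ is connected, so is $O\setminus Z(F)$. Admissible maps
therefore form a sheaf satisfying the identity theorem, and the usual theory of
continuation along paths applies to them. Continuation is unique, it persists
under small perturbations of the path, and the monodromy theorem holds. We call a
continuation \emph{regular} if it meets no singular point.

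\begin{lem}\label{lem:cont}
Let $F$ be a split germ at $(x_0,y_0)$. Let $\alpha$ and $\beta$ be paths in
$X^+$ and $X^-$ starting at $x_0$ and $y_0$.
\begin{enumerate}
\item If $F(x_0,\cdot)$ continues holomorphically along $\beta$, then $F$
continues regularly along $\{x_0\}\times\beta$. The same holds with the factors
exchanged.
\item Suppose that $F$ continues regularly along $\alpha\times\{y_0\}$ and
$\{x_0\}\times\beta$. Suppose also that $\alpha$ and $\beta$ lie in complex
submanifolds $S^+$ and $S^-$, and that $F|_{S^+\times S^-}$ extends
holomorphically to a neighborhood of $\alpha([0,1])\times\beta([0,1])$ in
$S^+\times S^-$. Then $F$ continues regularly along the path $(\alpha,\beta)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Divide $\beta$ into arcs whose images lie in boxes. On such an arc the
continuation of $F(x_0,\cdot)$ has the form $(b,\psi_t)$ with $b$ constant. If
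$F=(\varphi,\psi_{t_0})$ at the start of the arc, then $(\varphi,\psi_t)$
continues $F$.

(2) Divide $[0,1]^2$ into squares, each of which is sent into a box by
$\alpha\times\beta$ followed by the given extension. Suppose that $F$ has been
continued over the bottom and left sides of one square. There it has the forms
$(\varphi_s,\psi_{t_0})$ and $(\varphi_{s_0},\psi_t)$. Then $(\varphi_s,\psi_t)$
continues $F$ over the square, and its restriction to $S^+\times S^-$ is the
given extension. By induction $F$ continues over $[0,1]^2$, and in particular
along the diagonal.
\end{proof}

The local form of split maps also gives the following.

\begin{rem}\label{rem:rank}
Let $F$ be admissible on a product of connected manifolds. The rank of $\del_xF$
is locally independent of $y$. It is therefore constant on each of the connected
sets $\{x\}\times(X^-\setminus Z(F)^x)$. The same holds with the factors
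exchanged.
\end{rem}

Finally, we state the two deep results that we use. The first is the
two-dimensional case of the Main Theorem of \cite{Iv}.

\begin{thm}[Ivashkovich]\label{thm:Iv}
Let $U\subset\Delta$ be open and non-empty, and let $0<r<1$. Every meromorphic
map from $(\Delta\times\{r<|s|<1\})\cup(U\times\Delta)$ to a compact pluriclosed
manifold extends meromorphically to $\Delta^2\setminus A$, where $A$ is closed
and has one-dimensional Hausdorff measure zero.
\end{thm}

\begin{thm}[Siu \cite{Siu}]\label{thm:Siu}
Let $u\not\equiv-\infty$ be plurisubharmonic on a connected complex manifold, and
let $c>0$. The points at which the Lelong number of $u$ is at least $c$ form an
analytic set.
\end{thm}

\section{A Priori Estimates For Split Maps}

\subsection{Growth of area near a singular point}

Let $V\subset\C^p$ be a ball and let $D'\Subset D\subset\C$ be discs. Let
$S\subset V\times\bar D'$ be closed, and let $E\subset V$ be its projection. We
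assume that $E$ is nowhere dense. Let $F$ be a split map defined near
$(V\times\bar D)\setminus S$, and assume that $F$ extends holomorphically across
no point of $S$.

\begin{prop}\label{prop:growth}
In this setting there is $c>0$, depending only on $(M,\omega)$ and the splitting,
such that for every $z_0\in E$ and all $z\notin E$ near $z_0$,
\begin{equation}\label{eq:growth}
\int_DF(z,\cdot)^*\omega\geq c\log\frac1{|z-z_0|}-C(z_0).
\end{equation}
Moreover, $E$ is a hypersurface.
\end{prop}

\begin{proof}
Fix $z\notin E$ with $\delta=|z-z_0|$ small. Let $V'\subset V$ be the ball of
radius $2\delta$ about $z$, and let $f=F(z,\cdot):\bar D\to M$. For $r>0$, let
$G(r)$ be the set of $w\in\bar D$ such that the germ of $F(\cdot,w)$ at $z$
extends to a holomorphic map $V'\to B(f(w),r)$. Since $F$ is holomorphic near
$V\times\del D$, we have $\del D\subset G(C_1\delta)$ with $C_1$ independent of
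$z$. For $w\in\bar D$, let $W(w)$ be the connected component containing $w$ of
the relatively open set $f^{-1}(B(f(w),\eps_0))\subset\bar D$. We claim that
\begin{equation}\label{eq:claim}
r\leq\eps_0,\quad W(w)\cap G(r)\neq\emptyset\quad\Longrightarrow\quad
W(w)\subset G(C_0^2r).
\end{equation}
Indeed, let $w_1\in W(w)\cap G(r)$, and work in a box containing
$B(f(w),2\eps_0)$. On $W(w)$ we have $f=(b,\psi)$ with $b$ constant. The
extension of $F(\cdot,w_1)$ to $V'$ has the form $(\varphi,\psi(w_1))$, with
$\varphi(z)=b$ and $|\varphi-b|<C_0r$. The split map $(\varphi(z'),\psi(w'))$ on
$V'\times W(w)$ agrees with $F$ near $(z,w_1)$, and hence near
$\{z\}\times W(w)$. This proves \eqref{eq:claim}.

Put $r_j=C_0^{2j}C_1\delta$ and $G_j=G(r_j)$. Let $n$ be the largest integer with
$r_n\leq\eps_0$. Suppose that $G_n=\bar D$. Then the maps $(\varphi,\psi)$ just
constructed fit together to a holomorphic map on $V'\times D$. It agrees with $F$
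near $V'\times\del D$, hence on each disc $\{z'\}\times D$ with $z'\notin E$, and
hence everywhere off $S$. This is impossible, because $z_0\in V'\cap E$. So
$G_n\neq\bar D$.

If $G_{j+1}=G_j$ for some $j<n$, then \eqref{eq:claim} shows that $G_j$ is open
and closed in $\bar D$, which is again impossible. So we can choose
$w_j\in G_{j+1}\setminus G_j$ for $1\leq j<n$. By \eqref{eq:claim},
\[
W(w_j)\subset G_{j+2}\setminus G_{j-1}.
\]
The sets $W(w_j)$ with $j\equiv1\bmod3$ are therefore disjoint, and they do not
meet $\del D\subset G_0$. Consequently $f$ maps each of them properly to
$B(f(w_j),\eps_0)$. By Lemma \ref{lem:curves}(1), the area of $f$ is at least
$a_0(n-1)/3$. This gives \eqref{eq:growth} with $c=a_0/(6\log C_0)$.

Now choose $\zeta\in C_c^\infty(D)$ equal to $1$ near $\bar D'$. For $z\notin E$
put
\[
v(z)=\int_D\zeta\,F(z,\cdot)^*\omega .
\]
This differs from the left side of \eqref{eq:growth} by a function which is
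locally bounded on $V$. Since $dd^c\omega=0$, the form
$\Theta=dd^c(\zeta F^*\omega)$ vanishes near $V\times\bar D'$ where it is
defined. So it extends by zero to a smooth closed form on $V\times D$. Its
integral along $D$ is a smooth closed $(1,1)$-form on $V$, which we write as
$dd^ch$. Off $E$ it equals $dd^cv$. Thus
\begin{equation}\label{eq:u}
u=h-v
\end{equation}
is pluriharmonic on $V\setminus E$, and $u(z)\leq c\log|z-z_0|+O(1)$ near each
$z_0\in E$. Extended by $-\infty$ on $E$, the function $u$ is plurisubharmonic.
Its Lelong number is at least $c$ on $E$ and is zero elsewhere. By Theorem
\ref{thm:Siu}, $E$ is analytic. A pluriharmonic function extends across an
analytic set of codimension at least two, so $E$ has pure codimension one.
\end{proof}

\subsection{Energy estimate near a boundary point}

In this subsection $F$ is an admissible map on an open subset of $\C\times\C$,
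with coordinates $(z,w)$. We write
\[
T=F^*\omega,\qquad e=|\del_zF|^2+|\del_wF|^2 .
\]
As $M$ is compact, the angle between $T^+$ and $T^-$ is bounded below. Hence
\begin{equation}\label{eq:compare}
C^{-1}T_0\leq T\leq CT_0,\qquad
T_0=\ii\,(|\del_zF|^2dz\wedge d\bar z+|\del_wF|^2dw\wedge d\bar w).
\end{equation}
The following lemma is of a well known type; compare \cite[Section 2]{Iv}.

\begin{lem}\label{lem:neg}
The function $e$ is locally integrable, and $\int T\wedge dd^c\chi\leq0$ for
every smooth $\chi\geq0$ with compact support.
\end{lem}

\begin{proof}
The integral vanishes if the support of $\chi$ contains no singular point. By a
partition of unity, we may thus work in a ball $\{|\xi|<r\}\subset\C^2$, $r<1$,
whose center is the only singular point. Let $\theta$ be smooth and convex, with
$\theta=0$ on $(-\infty,0]$ and $\theta'=1$ on $[1,\infty)$. The function
$\chi_j=j^{-1}\theta(j\chi+\log|\xi|)$ has compact support in the punctured ball.
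Since $\log|\xi|$ is plurisubharmonic,
\[
0=\int T\wedge dd^c\chi_j\geq\int\theta'(j\chi+\log|\xi|)\,T\wedge dd^c\chi .
\]
As $j\to\infty$, the factor $\theta'(j\chi+\log|\xi|)$ increases almost
everywhere to the indicator function of $\{\chi>0\}$. Take first a function
$\chi$ which is positive and strictly plurisubharmonic near $0$. Monotone
convergence shows that $e$ is integrable near $0$. For general $\chi$, use
dominated convergence and the fact that $dd^c\chi=0$ almost everywhere on
$\{\chi=0\}$.
\end{proof}

We now use the coordinates
\begin{equation}\label{eq:ts}
t=z+w,\qquad s=z-w,\qquad N=|t|^2+|s|^2,\qquad \BB=\{\Real t>N\}.
\end{equation}
Thus $\BB$ is a ball with the origin on its boundary. Its complex tangent line at
the origin is oblique to both coordinate axes.

\begin{prop}\label{prop:energy}
If $F$ is admissible on $\BB$, then for every $L>2$,
\[
\int_{\{2N<\Real t<LN\}}\frac eN\,dV<\infty .
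\]
\end{prop}

\begin{proof}
For $\lambda\in[2,L]$ put $\rho_\lambda=\Real t-\lambda N$. The sets
$\{\rho_\lambda\geq0\}$ are closed balls contained in $\BB\cup\{0\}$, and they
decrease with $\lambda$. At the origin,
$\del_z\rho_\lambda=\del_w\rho_\lambda=\frac12$. By \eqref{eq:compare}, there are
a small ball $O$ about the origin and a constant $C$, both independent of
$\lambda$, such that
\[
T\wedge d\rho_\lambda\wedge d^c\rho_\lambda\geq C^{-1}e\,dV\ \text{ on }O\cap\BB,
\qquad |T\wedge dd^c\rho_\lambda|\leq Ce\,dV\ \text{ on }\BB .
\]
Let $\theta$ be smooth and convex, and zero near $(-\infty,0]$. Lemma
\ref{lem:neg} with $\chi=\theta(\rho_\lambda)$ gives
\begin{equation}\label{eq:theta}
\int_{O\cap\BB}\theta''(\rho_\lambda)\,e\,dV\leq
C_1\int_\BB\theta'(\rho_\lambda)\,e\,dV .
\end{equation}
By approximation, \eqref{eq:theta} also holds when $\theta''$ is the indicator
function of an interval $(\eps,b)$ with $\eps>0$. Shrink $O$ so that
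$C_1\rho_2\leq\frac12$ on $O$. The set $\{\rho_2\geq0\}\setminus O$ is compact in
$\BB$, so $e$ is integrable on it.

Take first $\lambda=2$ and $b=\infty$. Then \eqref{eq:theta} gives
\[
\int_{O\cap\{\rho_2>\eps\}}e\,dV\leq\frac12\int_{O\cap\{\rho_2>\eps\}}e\,dV+C_2,
\]
with $C_2$ independent of $\eps$. Both integrals are finite by Lemma
\ref{lem:neg}. Letting $\eps\to0$, we find that $e$ is integrable on
$\{\rho_2>0\}$.

Take next $b=2\eps$, so that $\theta'\leq\eps$. For all $\lambda\in[2,L]$ we get
\[
\frac1\eps\int_{O\cap\{\eps<\rho_\lambda<2\eps\}}e\,dV\leq
C_1\int_{\{\rho_2>0\}}e\,dV<\infty .
\]
Integrate this over $\lambda$. At a point with $2N<\Real t<LN$, the set of
$\lambda\in[2,L]$ such that $\eps<\rho_\lambda<2\eps$ is an interval of length
$\eps/N$ once $\eps$ is small. Fatou's lemma now bounds the part of the required
integral that lies in $O$. The part outside $O$ is finite as well.
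\end{proof}

\section{Extension on the Bidisc}

\subsection{The Hartogs radius}

Let $(t,s)$ be any affine coordinates on $\C\times\C$. Let $\Sigma\subset\C$ be a
domain, and let $F$ be admissible near $\{t=t_0,\ s\in\Sigma\}$. The
\emph{Hartogs radius} $R(s)\in(0,\infty]$ is the supremum of those $R$ for which
the germ of $F$ at $(t_0,s)$ continues along every segment $[t_0,t]\times\{s\}$
with $|t-t_0|<R$. The function $R$ is lower semicontinuous, and these
continuations define an admissible map on $\{|t-t_0|<R(s)\}$.

\begin{lem}\label{lem:hartogs}
The function $\log R$ is superharmonic or identically $+\infty$.
\end{lem}

\begin{proof}
Let $D\Subset\Sigma$ be a disc, and let $P$ be a polynomial with $|e^P|<R$ on
$\del D$. It suffices to prove that $|e^P|\leq R$ on $D$. Put
$t'=(t-t_0)e^{-P(s)}$. Then $F$ is admissible near $\{|t'|\leq1\}\times\del D$
and near $\{t'=0\}\times\bar D$. Its singular points are isolated. So, after
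enlarging $D$ slightly, we may assume that $F$ is holomorphic near
$\{|t'|\leq1\}\times\del D$, and on $U\times D$ for some small disc $U$ close to
$t'=0$.

Apply Theorem \ref{thm:Iv}, and add the countably many points of indeterminacy to
the set $A$. We find that $F$ extends holomorphically to
$(\{|t'|<1\}\times D)\setminus S$, where $S$ is closed and has one-dimensional
Hausdorff measure zero. The extension is split, because its domain is connected.
We take $S$ minimal, and it remains to show that $S$ is discrete.

Let $(z_0,w_0)\in S$, and take a small closed bidisc about this point in the
original coordinates $(z,w)$. The part of $S$ in this bidisc projects to two
compact sets of length zero. Almost every small circle about $w_0$ misses the
second of them. So Proposition \ref{prop:growth} applies, and it shows that the
$z$-coordinates of the points of $S$ near $(z_0,w_0)$ form a discrete set. By
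symmetry the same holds for the $w$-coordinates. Thus $(z_0,w_0)$ is isolated in
$S$.
\end{proof}

\subsection{Crossing an oblique boundary}

\begin{prop}\label{prop:crossing}
Let $\Omega\subset\C\times\C$ be open. Suppose that near $p\in\del\Omega$ it has
a smooth defining function $\rho$ with $\del_z\rho(p)\neq0$ and
$\del_w\rho(p)\neq0$. If $F$ is admissible on $\Omega$, then there is an
admissible map near $p$ which agrees with $F$ on $\Omega$.
\end{prop}

\begin{proof}
We may make affine changes of $z$ and of $w$ separately. So we may assume that
$p=0$ and that $\Omega$ is given near $0$ by $\Real(z+w)+O(|z|^2+|w|^2)>0$. After
a dilation, $\Omega$ contains the ball $\BB$ of \eqref{eq:ts}.

Let $r>0$ be small and put $\tau=1000r^2$. Let $R(s)$, $|s|<3r$, be the Hartogs
radius of $F|_\BB$ about $t_0=\tau$. The set $\{|t-\tau|<0.9\tau,\ |s|<3r\}$ lies
in $\BB$, so
\begin{equation}\label{eq:R1}
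R(s)\geq0.9\tau\qquad\text{for }|s|<3r .
\end{equation}
We claim that, as $r\to0$,
\begin{equation}\label{eq:R2}
R(\sigma)\geq1.4\tau\quad\text{for all }\sigma\in A_r=\{r<|\sigma|<2r\}
\text{ outside a set of area }o(r^2).
\end{equation}

For $\sigma\in A_r$, let $q_\sigma$ be the point with $(t,s)=(\tau,\sigma)$. Let
$(z',w')$ be the translates of $(z,w)$ centered at $q_\sigma$. Consider the
thickened cross
\[
K_\sigma=\{|z'|<0.8\tau,\ |w'|<0.1\tau\}\cup\{|z'|<0.1\tau,\ |w'|<0.8\tau\}.
\]
On $K_\sigma$ we have $|t-\tau|<0.9\tau$ and $|s-\sigma|<0.9\tau$. For small $r$
this gives $100r^2<\Real t<1900r^2$ and $r^2/2<N<5r^2$. Hence $K_\sigma$ is
contained in
\[
Q_r=\{2N<\Real t<4000N,\ N<5r^2\}.
\]
By Proposition \ref{prop:energy},
$\int_{Q_r}e\leq5r^2\int_{Q_r}e/N=o(r^2)$. A given point lies in $K_\sigma$ only
for $\sigma$ in a disc of radius $\tau$. Therefore
\[
\int_{A_r}\Big(\int_{K_\sigma}e\,dV\Big)dA(\sigma)\leq\pi\tau^2\int_{Q_r}e\,dV
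=o(\tau^2r^2).
\]
So for any fixed $\eta>0$ we have $\int_{K_\sigma}e\,dV<\eta\tau^2$ for all
$\sigma\in A_r$ outside a set of area $o(r^2)$.

Take $\eta$ small in terms of $\eps_1$, and consider such a $\sigma$. By Fubini's
theorem there are $z_1$ and $w_1$, of modulus less than $0.1\tau$, such that the
discs
\[
\{|z'|<0.8\tau,\ w'=w_1\},\qquad\{z'=z_1,\ |w'|<0.8\tau\}
\]
contain no singular point and $F$ has area less than $\eps_1$ on each. The
concentric discs of radius $0.7\tau$ meet at $(z_1,w_1)$. By Lemma
\ref{lem:curves}(2), $F$ maps both of them into one box. There the two
restrictions have the forms $(\varphi(z'),b^-)$ and $(b^+,\psi(w'))$. Then
$(\varphi(z'),\psi(w'))$ is a split map on the bidisc
$P_\sigma=\{|z'|<0.7\tau,\ |w'|<0.7\tau\}$. It agrees with $F$ near $(z_1,w_1)$,
and hence on the convex set $P_\sigma\cap\BB$. Since $P_\sigma$ contains the disc
$\{|t-\tau|<1.4\tau,\ s=\sigma\}$, this proves \eqref{eq:R2}.

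By Lemma \ref{lem:hartogs}, $\log R(0)$ is at least the mean of $\log R$ over
$A_r$. So \eqref{eq:R1} and \eqref{eq:R2} give
\[
\log(R(0)/\tau)\geq(1-o(1))\log1.4+o(1)\log0.9>0
\]
for small $r$. Thus $F|_\BB$ continues along the segment $[0,\tau]\times\{s=0\}$
up to and including its endpoint $p$. The resulting germ at $p$ agrees with $F$
on $\Omega$, since $p$ has arbitrarily small neighborhoods which meet $\Omega$ in
a connected set.
\end{proof}

\subsection{The continuity argument}

\begin{thm}\label{thm:bidisc}
Let $f_\pm:\Delta\to M$ be holomorphic and tangent to $T^\pm$, with
$f_+(0)=f_-(0)$. Then there is an admissible map $F$ on $\Delta^2$, with no
singular point on the axes, such that $F(\cdot,0)=f_+$ and $F(0,\cdot)=f_-$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:cont}(1), the split germ at the origin defined by $f_\pm$
continues regularly along both axes. In particular it defines a split map $F$
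near $\Delta\times\{0\}$. Let $R(z)$ be its Hartogs radius in the variable $w$
about $w=0$. Then $R(0)\geq1$, and we must show that $R\geq1$ on $\Delta$.

Suppose that $R(z_1)<1$. Choose $r\in(|z_1|,1)$ and an integer $n$ so large that
$1-|z_1/r|^{2n}>R(z_1)$. By lower semicontinuity,
\[
c=\inf_{|z|<r}\frac{R(z)}{1-|z/r|^{2n}}
\]
is attained at some point $z_2$, and $0<c<1$. Since $R(z_2)\leq c<1$, we have
$z_2\neq0$. The map $F$ is admissible on
\[
\Omega=\{|z|<r,\ |w|<c(1-|z/r|^{2n})\}.
\]
Proposition \ref{prop:crossing} applies at every point of the circle
$\{z_2\}\times\{|w|=R(z_2)\}\subset\del\Omega$. So $F$ continues along all the
closed segments $\{z_2\}\times[0,w]$ with $|w|=R(z_2)$. By compactness it
continues along slightly longer ones, which contradicts the definition of
$R(z_2)$.
\end{proof}

\section{Extension in Higher Dimensions}

\subsection{Products of balls}

\begin{thm}\label{thm:balls}
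Let $U^\pm$ be Euclidean balls centered at the origin, of any dimensions. Let
$f_\pm:U^\pm\to M$ be holomorphic and tangent to $T^\pm$, with $f_+(0)=f_-(0)$.
Then the split germ defined by $f_\pm$ extends to an admissible map $F$ on
$U^+\times U^-$, and $Z(F)$ is a split set.
\end{thm}

\begin{proof}
By a \emph{line} in $U^\pm$ we mean the intersection of $U^\pm$ with a complex
line through the origin. For lines $\ell^\pm\subset U^\pm$, Theorem
\ref{thm:bidisc} gives an admissible map on $\ell^+\times\ell^-$, which we call a
\emph{slice}. The slices cover $U^+\times U^-$. Two slices overlap only where one
of the coordinates vanishes, and there they are given by $f_\pm$. Let $Z$ be the
union of their singular sets. The slices define a map $F$ on the complement of
$Z$.

\emph{Step 1. The set $Z$ is closed, and $F$ is holomorphic and split off $Z$.}
Let $(z_0,w_0)\notin Z$. We can choose paths $a$ and $b$ in $\bar\Delta$ from $0$
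to $1$ such that no point $(a(s)z_0,b(t)w_0)$ lies in $Z$. This is clear if $z_0$
or $w_0$ is zero. Otherwise, $(\sigma z_0,\tau w_0)\in Z$ for only finitely many
$(\sigma,\tau)\in\bar\Delta^2$, and these satisfy $\sigma\tau\neq0$ and
$(\sigma,\tau)\neq(1,1)$. We let $a$ avoid the values $\sigma\neq1$ that occur,
and we let $b$ avoid the values $\tau\neq1$.

By Lemma \ref{lem:cont}, the split germ at the origin continues regularly along
$s\mapsto(a(s)z_0,b(s)w_0)$. It then continues regularly along
$s\mapsto(a(s)z,b(s)w)$ for all $(z,w)$ near $(z_0,w_0)$, and the final germs are
those of a single split map $\hat F$. Each of these paths lies in a slice. By
uniqueness of continuation in that slice, $(z,w)\notin Z$ and
$F(z,w)=\hat F(z,w)$. This proves Step 1. By the definition of $Z$, the map $F$
does not extend across any point of $Z$, even after restriction to
$U^+\times\ell^-$ or to $\ell^+\times U^-$.

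\emph{Step 2. Every $Z_w$ and every $Z^z$ is a hypersurface.}
Let $(z_0,w_0)\in Z$, and let $\ell^-$ be the line through $w_0$. Choose
concentric discs $D'\Subset D\Subset\ell^-$ about $w_0$ with
$Z^{z_0}\cap\bar D=\{w_0\}$. Choose a ball $V$ about $z_0$ such that $Z$ misses
$V\times(\bar D\setminus D')$. Let $E\subset V$ be the projection of
$Z\cap(V\times D)$. It meets each line in a discrete set, so it is nowhere dense.
By Proposition \ref{prop:growth}, $E$ is a hypersurface. Clearly
$Z_{w_0}\cap V\subset E$. We shall show that
\begin{equation}\label{eq:EZ}
E=Z_{w_0}\quad\text{near }z_0 .
\end{equation}

Let $g:\Delta\to E$ be holomorphic with $g(0)=z_0$. Let $\Sigma$ be $D$ with a
closed radius removed, and pick $w_1\in\Sigma\setminus\bar D'$. The domain
$\Sigma$ is biholomorphic to $\Delta$. Apply Theorem \ref{thm:bidisc} to the maps
$F(g(\cdot),w_1)$ on $\Delta$ and $F(z_0,\cdot)$ on $\Sigma$. We obtain an
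admissible map on $\Delta\times\Sigma$ which equals $F\circ(g\times\id)$ near
$\Delta\times\{w_1\}$. It has only countably many singular points. So, for all
$\sigma\in\Delta$ outside a countable set, the germ of $F(g(\sigma),\cdot)$ at
$w_1$ extends holomorphically to $\Sigma$. By Lemma \ref{lem:cont}(1), applied in
the slice through $(g(\sigma),w_1)$, the set $\{g(\sigma)\}\times\Sigma$ then
misses $Z$.

Use this for two different radii. We find that
$Z^{g(\sigma)}\cap D\subset\{w_0\}$ for all but countably many $\sigma$. The set
$Z^{g(\sigma)}\cap D$ is non-empty, because $g(\sigma)\in E$. As $Z$ is closed,
it follows that $g(\Delta)\subset Z_{w_0}$.

To obtain \eqref{eq:EZ}, it remains to note that every $z\in E$ near $z_0$ lies
on such a disc $g$. This is trivial if $\dim U^+=1$. Otherwise, write $E$ near
$z_0$ as a finite branched cover of a ball, with $z_0$ the only point over the
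center. Take a line in that ball through the center and the image of $z$. The
part of $E$ over this line is a curve. Its irreducible component through $z$ maps
onto the line, and so contains $z_0$. The normalization of this component carries
a bounded non-constant holomorphic function, so its universal cover is a disc.
This gives $g$. Hence $Z_w$ is a hypersurface for every $w$, and by symmetry so
is every $Z^z$.

\emph{Step 3. The set $Z$ is a split set.}
Keep the notation of Step 2. Write a neighborhood of $w_0$ as $D\times W$, where
$W$ is a small ball in a hyperplane transverse to $\ell^-$. After shrinking $V$
and $W$, we may assume that \eqref{eq:EZ} holds on $V$ and that $Z$ misses
$V\times(\bar D\setminus D')\times W$. Suppose that $(z,w)\in Z$ with $z\in V$
and $w\in D\times W$. Then $Z^z\cap(D\times W)$ is a non-empty hypersurface which
is proper over $W$. It therefore maps onto $W$, and so meets $D\times\{0\}$. This
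means that $z\in E=Z_{w_0}\cap V$.

The same argument applies with the factors exchanged. Thus, in some neighborhood
$V^+\times V^-$ of $(z_0,w_0)$, we have $Z\subset E^+\times E^-$, where
$E^\pm\subset V^\pm$ are hypersurfaces with finitely many irreducible components
$E^\pm_i$. In this neighborhood, Step 2 shows that each $Z_w$ is a union of
components of $E^+$, and each $Z^z$ is a union of components of $E^-$.

Let $(z,w)\in Z\cap(V^+\times V^-)$. Choose $j$ with $w\in E_j^-\subset Z^z$, and
choose $w_1\in E_j^-$ lying on no other component of $E^-$. Then $z\in Z_{w_1}$,
so $z\in E_i^+\subset Z_{w_1}$ for some $i$. For every $z'\in E_i^+$, the set
$Z^{z'}$ contains $w_1$, and hence contains $E_j^-$. Therefore
$(z,w)\in E_i^+\times E_j^-\subset Z$. So $Z$ is a union of such products.
\end{proof}

\subsection{Simply connected factors}

We need a version in which the axes may contain singular points.

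\begin{prop}\label{prop:global}
Let $X^\pm$ be simply connected complex manifolds. Let $F$ be an admissible germ
at $(x_0,y_0)$ which continues along every path in $X^+\times\{y_0\}$ and along
every path in $\{x_0\}\times X^-$. Then $F$ extends to an admissible map on
$X^+\times X^-$, and $Z(F)$ is a split set.
\end{prop}

\begin{proof}
Suppose first that $X^\pm$ are balls. By the monodromy theorem, $F$ is admissible
near the union of the two axes. Let $U^\pm\Subset X^\pm$ be balls containing
$x_0$ and $y_0$. Near the compact set
$(\bar U^+\times\{y_0\})\cup(\{x_0\}\times\bar U^-)$, the singular set is
contained in finitely many local products of hypersurfaces. So there are points
$(x_1,y_1)$ arbitrarily close to $(x_0,y_0)$ such that $F$ is holomorphic near
$(\bar U^+\times\{y_1\})\cup(\{x_1\}\times\bar U^-)$. Move $x_1$ and $y_1$ to the
centers by automorphisms of $U^\pm$, and apply Theorem \ref{thm:balls}. This
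extends $F$ to $U^+\times U^-$, with a split singular set. An exhaustion proves
the proposition for balls. Applied to small balls, this also shows that the
singular set of any admissible map is a split set.

In general, let $(\alpha,\beta)$ be a path starting at $(x_0,y_0)$. Choose
$0=s_0<\dots<s_n=1$ and coordinate balls $U_i^\pm$ with
$\alpha([s_{i-1},s_i])\subset U_i^+$ and $\beta([s_{i-1},s_i])\subset U_i^-$. Let
$F_{00}=F$. The hypothesis gives admissible maps $F_{i0}$ near
$U_i^+\times\{y_0\}$ and $F_{0j}$ near $\{x_0\}\times U_j^-$.

We construct admissible maps $F_{ij}$ on $U_i^+\times U_j^-$ by induction on
$i+j$. Inductively, $F_{i,j-1}$ and $F_{i-1,j}$ both have the same germ as
$F_{i-1,j-1}$ at the corner $(\alpha(s_{i-1}),\beta(s_{j-1}))$. They continue
this germ along $U_i^+\times\{\beta(s_{j-1})\}$ and along
$\{\alpha(s_{i-1})\}\times U_j^-$, respectively. The case of balls gives
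$F_{ij}$, and it agrees with $F_{i,j-1}$ and $F_{i-1,j}$ near these two axes.
This completes the induction. The maps $F_{11},\dots,F_{nn}$ continue $F$ along
$(\alpha,\beta)$, and the monodromy theorem finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cross}]
By Lemma \ref{lem:cont}(1), the split germ defined by $f_\pm$ continues regularly
along both axes. Apply Proposition \ref{prop:global}.
\end{proof}

\section{Uniformization}

We call an admissible map \emph{non-degenerate} if it is a local biholomorphism
off its singular set. For $m\in M$, let $X_m^\pm$ be the universal cover of the
leaf of $\FF^\pm$ through $m$, with a base point over $m$. Applying Theorem
\ref{thm:cross} to the natural immersions $X_m^\pm\to M$, we obtain an admissible
map $F_m$ on $X_m^+\times X_m^-$. It is non-degenerate by Remark \ref{rem:rank}.
It need not be a covering map for every $m$, and we first isolate the bad leaves.

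\begin{defn}
A leaf $L$ of $\FF^+$ is \emph{exceptional} if there are balls $U^\pm$, a
non-degenerate admissible map $G$ on $U^+\times U^-$, and a point $y\in U^-$,
such that $Z(G)_y\neq\emptyset$ and $G$ maps the connected set
$(U^+\setminus Z(G)_y)\times\{y\}$ into $L$. Exceptional leaves of $\FF^-$ are
defined symmetrically.
\end{defn}

\begin{lem}\label{lem:null}
The union of all exceptional leaves has measure zero.
\end{lem}

\begin{proof}
By symmetry we treat only $\FF^+$. Fix a countable dense set $Q\subset M$. Let
$G$, $y$ and $L$ be as in the definition, and let $(x,y)\in Z(G)$. Shrink the
balls about $x$ and $y$ so that $Z(G)\subset E^+\times E^-$, with $E^\pm$
hypersurfaces. Since $G$ is open, there are $x_1\notin E^+$ and $y_1\notin E^-$
with $q=G(x_1,y_1)\in Q$. The maps $G(\cdot,y_1)$ and $G(x_1,\cdot)$ lift to
local biholomorphisms $g_\pm:U^\pm\to X_q^\pm$ which send $x_1$ and $y_1$ to the
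base points. The admissible maps $G$ and $F_q\circ(g_+\times g_-)$ have the same
germ at $(x_1,y_1)$, so they coincide. Hence $(g_+(x),g_-(y))\in Z(F_q)$. It
follows that $L$ meets the set
\[
Y_q=F_q\big((X_q^+\times\pr_-Z(F_q))\setminus Z(F_q)\big).
\]

The projection $\pr_-Z(F_q)\subset X_q^-$ is a countable union of pieces of
hypersurfaces. So in each box $B^+\times B^-$, the set $\bigcup_{q\in Q}Y_q$ lies
over a null subset of $B^-$. The saturation of this set by leaves of $\FF^+$ is
obtained by applying countably many holonomy maps, which are local
biholomorphisms between the transversals $B^-$. So the saturation has measure
zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:null}, for almost every $m\in M$ neither of the leaves $L^\pm$
through $m$ is exceptional. Fix such an $m$. Write $X^\pm=X_m^\pm$, $F=F_m$,
$Z=Z(F)$ and $\Omega=(X^+\times X^-)\setminus Z$. Let $(x_0,y_0)$ be the base
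point.

\emph{Step 1. The map $F$ is a universal covering map.}
Let $B=B^+\times B^-$ be a box, and let $(x,y)\in\Omega$ with
$F(x,y)=(b^+,b^-)\in B$. The local inverse of $F$ at this point is a product
$\varphi_+\times\varphi_-$ of germs $\varphi_\pm:(B^\pm,b^\pm)\to X^\pm$. We show
that it extends to all of $B$.

Consider the germ $G=F\circ(\varphi_+\times\id)$ at $(b^+,y)\in B^+\times X^-$.
The same formula continues it along $\{b^+\}\times X^-$. Since $G(\cdot,y)$ is
the inclusion of $B^+\times\{b^-\}$, Lemma \ref{lem:cont}(1) continues it
regularly along $B^+\times\{y\}$. By Proposition \ref{prop:global}, $G$ extends
to an admissible map on $B^+\times X^-$. Its partial differential in the first
variable is injective along $B^+\times\{y\}$. Its partial differential in the
second variable is injective at the non-singular points near
$\{b^+\}\times X^-$. So $G$ is non-degenerate, by Remark \ref{rem:rank}.

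Near $b^+$ we have $G(\cdot,y_0)=F(\varphi_+(\cdot),y_0)$, which takes values in
$L^+$. Therefore $G$ maps the connected set
$(B^+\setminus Z(G)_{y_0})\times\{y_0\}$ into $L^+$. Since $L^+$ is not
exceptional, $Z(G)_{y_0}$ is empty. So $G(\cdot,y_0):B^+\to L^+$ is a local
biholomorphism. It lifts to a local biholomorphism $B^+\to X^+$ which extends
$\varphi_+$. In the same way $\varphi_-$ extends to $B^-$.

The admissible map $F\circ(\varphi_+\times\varphi_-)$ on $B$ is the identity near
$(b^+,b^-)$, and hence everywhere. In particular it has no singular point. As
$\varphi_+\times\varphi_-$ is a local biholomorphism, its image misses $Z$. Thus
every local inverse of $F$ over a box extends to the whole box, and
$F:\Omega\to M$ is a covering map. The domain $\Omega$ is simply connected,
because $X^+\times X^-$ is simply connected and $Z$ is analytic of codimension
two.

\emph{Step 2. Proof of (1) and (2).}
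A deck transformation $\gamma$ preserves $TX^+$ and $TX^-$. So
$\pr_+\circ\gamma$ is constant on each of the non-empty connected sets
$\{x\}\times(X^-\setminus Z^x)$, and it descends to a holomorphic map
$\gamma_+:X^+\to X^+$. We obtain $\gamma_-$ likewise. Then
$\gamma=\gamma_+\times\gamma_-$, and the same argument for $\gamma^{-1}$ shows
that $\gamma_\pm$ are automorphisms. This proves (1).

Let $Z_0$ be an irreducible component of $Z$, and let $(x,y)\in Z_0$ be a smooth
point of $Z$. Near this point $Z=Z_y\times Z^x$. Let $D^+$ and $D^-$ be the
irreducible components through $x$ and $y$ of the hypersurfaces $Z_y$ and $Z^x$.
The irreducible analytic sets $Z_0$ and $D^+\times D^-$ agree near $(x,y)$, so
they are equal. This proves (2).

\emph{Step 3. Proof of (3).}
At the same point, take small discs $V\subset X^+$ and $D\subset X^-$ transverse
to $D^+$ and $D^-$. Then $V\times\bar D$ meets $Z$ only at its center, which we
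call $0$. Let $S$ be a small sphere about $0$ in $V\times D$. The metric
$F^*\omega$ on $\Omega$ is complete, so the restriction of $F$ to $V\times D$
does not extend across $0$. We are thus in the setting of Proposition
\ref{prop:growth}, and we use the notation of its proof.

Let $V_1\Subset V$ be a concentric disc. We may assume that $S$ lies in
$V_1\times D'$. Apply Stokes' theorem to $d^c(\zeta F^*\omega)$ on the part of
$V_1\times D$ outside $S$. We get
\[
\int_{\del V_1}d^cv-\int_SF^*H=\int_{V_1\times D}\Theta=\int_{\del V_1}d^ch .
\]
By \eqref{eq:u}, this says that $\int_SF^*H=-\int_{\del V_1}d^cu$. The right side
is negative, because $u$ is subharmonic with a positive Lelong number at $0$.
\end{proof}

\section{Applications and Examples}

We keep the notation of Theorem \ref{thm:main} and write $\Gamma=\pi_1(M)$.

\begin{proof}[Proof of Corollary \ref{cor:split}]
Case (1) follows from Theorem \ref{thm:main}(3). In case (2), the dense subset
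$(X^+\times X^-)\setminus Z$ is compact, so it is all of $X^+\times X^-$. Case
(3) follows from the last assertion, which we now prove. Let $k=1$ and
$Z\neq\emptyset$.

Suppose that $X^+$ has a $\Gamma$-invariant Hermitian metric. It induces a metric
on $T^+\to M$, which is comparable with $\omega|_{T^+}$. A short segment in
$X^+\times\{y\}$ that ends at a point of $Z$ then has finite length for
$F^*\omega$. This contradicts completeness. Hence $X^+$ is not the disc.
Moreover, if $X^+=\C$, then $\gamma\mapsto\log|\gamma_+'|$ is a non-zero
homomorphism $\Gamma\to\R$, and so $b_1(M)>0$.

It remains to exclude $X^+=\PP^1$. In that case $E=\pr_-Z$ is a non-empty
hypersurface of $X^-$. The function $v(y)=\int_{\PP^1\times\{y\}}F^*\omega$ is
$\Gamma$-invariant and pluriharmonic on the connected set $X^-\setminus E$. By
\eqref{eq:growth}, with the factors exchanged, it tends to $+\infty$ along $E$.
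Since $\Gamma$ acts cocompactly on $X^-$, the function $v$ attains a minimum. So
$v$ is constant, which is a contradiction.
\end{proof}

\begin{rem}\label{rem:surface}
Let $M$ be a compact surface with split tangent, and choose a pluriclosed metric
\cite{Ga}. If $Z\neq\emptyset$, then $X^+=X^-=\C$ by Corollary \ref{cor:split}.
Each point of $Z$ is an isolated end of the universal cover, and there is one
more end at infinity. By Hopf's theorem \cite{Hopf}, a regular cover of a compact
manifold with more than two ends has no isolated end. So $Z$ is a single point.
With this point as the origin, $\Gamma$ acts on $\C^2\setminus\{0\}$ by diagonal
linear maps. This is Beauville's dichotomy.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:GK}]
(1) The leaves are K\"ahler, and they are complete because $M$ is compact. So the
same holds for $X^\pm$. If $H$ has no period on $3$-spheres, then $Z=\emptyset$
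by Corollary \ref{cor:split}. Conversely, if $Z=\emptyset$, then
$\pi_3(M)=\pi_3(X^+)\oplus\pi_3(X^-)$ is generated by spheres lying in leaves.
The form $H$ vanishes on the leaves.

(2) By Corollary \ref{cor:split}, $M=(X^+\times X^-)/\Gamma$, with $X^\pm$
compact, K\"ahler and simply connected. Let $\phi=\phi^++\phi^-$ represent a
class in $\mathcal H(M)$, and lift it to $X^+\times X^-$. The condition
$\del\delb\phi=0$ gives
\begin{equation}\label{eq:mixed}
\del_-\delb_-\phi^++\del_+\delb_+\phi^-=0 .
\end{equation}
It follows that $y\mapsto[\phi^+|_{X^+\times\{y\}}]\in H^{1,1}(X^+,\R)$ is
pluriharmonic on $X^-$, and hence constant. The same holds for $\phi^-$. Put
$\alpha^+=\phi^+|_{X^+\times\{y_0\}}$ and
$\alpha^-=\phi^-|_{\{x_0\}\times X^-}$. By the $\del\delb$-lemma with parameters,
there are smooth real functions $u_1$ and $u_2$ such that
\[
\phi^+=\alpha^++\ii\del_+\delb_+u_1,\qquad
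\phi^-=\alpha^--\ii\del_-\delb_-u_2 .
\]
Now \eqref{eq:mixed} reads $\del_+\delb_+\del_-\delb_-(u_1-u_2)=0$. Pluriharmonic
functions on $X^\pm$ are constant, so $u_1-u_2=a(x)+b(y)$ for some functions $a$
and $b$. With $u=u_1-b=u_2+a$ we obtain
\[
\phi=\alpha^++\alpha^-+\Box u .
\]
After averaging over $\Gamma$, the forms $\alpha^\pm$ and the function $u$ are
invariant. If $\phi>0$, then $\alpha^\pm$ are K\"ahler. Taking $\phi=\omega_I$
gives $\omega_K=\alpha^++\alpha^-$.

Finally, since $b_1(X^\pm)=0$, we have
\[
H^{1,1}(M,\R)=\big(H^{1,1}(X^+,\R)\oplus H^{1,1}(X^-,\R)\big)^\Gamma .
\]
The map $[\phi]\mapsto([\alpha^+],[\alpha^-])$ from $\mathcal H(M)$ to this space
is well defined. It is onto, by averaging. If $\alpha^\pm=\ii\del\delb a_\pm$
with $a_\pm$ invariant, then $\phi=\Box(u+a_+-a_-)$, so the map is injective. A
class on $M$ is K\"ahler exactly when both of its components are K\"ahler, and
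this is the case exactly when it comes from $\mathcal P(M)$.
\end{proof}

We end with examples. The first shows some of the shapes that $Z$ can take.

\begin{example}
For Inoue surfaces of type $\mathcal S_M$ the set $Z$ is empty, although $H$ is
not exact. For a diagonal Hopf surface $Y$ we have $X^\pm=\C$ and $Z=\{0\}$. On
$Y\times Y$, with $T^+$ spanned by $\del_{z_1}$ and $\del_{z_2}$, the set
\[
Z=\{z_1=w_1=0\}\cup\{z_2=w_2=0\}
\]
has two components, and they meet. Next, take $T^-$ spanned by $\del_w$ on
$Y\times\PP^1$, and blow up the compact leaf $\{z=0\}\times\{p\}$. The splitting
lifts to the blow-up, which is pluriclosed by \cite{FT}. Here $X^+$ is the
blow-up of $\C\times\PP^1$ at $(0,p)$, and $X^-=\C$. We have $Z=D\times\{0\}$,
where $D$ is the reducible fiber of $X^+\to\C$ over $0$.
\end{example}

\begin{example}\label{ex:sl2}
The pluriclosed hypothesis cannot be dropped. For a diagonal Hopf manifold of
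dimension $n\geq3$, the set removed from $\C^n$ has codimension $n$. A more
serious failure comes from the classical identification of $PSL_2(\C)$ with the
space of triples $(z_1,z_2,z_3)$ of distinct points of $\PP^1$. Let $M$ be the
quotient by a cocompact lattice. Let $T^+$ be spanned by $\del_{z_1}$, and let
$T^-$ be spanned by $\del_{z_2}$ and $\del_{z_3}$. In the universal cover
$SL_2(\C)$, every leaf of $\FF^+$ is a coset of a maximal torus, and so is a copy
of $\C^*$. In Theorem \ref{thm:main}, on the other hand, almost every leaf in the
universal cover is simply connected.

In this example the obstruction to extension is the oblique curve $z_1=z_2$, near
which $e$ is comparable to $|z_1-z_2|^{-2}$. For this rate of growth, the
integral in Proposition \ref{prop:energy} diverges only logarithmically. So that
estimate is just strong enough to exclude such a curve.
\end{example}

\begin{thebibliography}{99}

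\bibitem{AG} V.~Apostolov and M.~Gualtieri, Generalized K\"ahler manifolds,
commuting complex structures, and split tangent bundles, \emph{Comm. Math. Phys.}
271 (2007), 561--575.

\bibitem{Be} A.~Beauville, Complex manifolds with split tangent bundle, in
\emph{Complex analysis and algebraic geometry}, de Gruyter, Berlin, 2000, 61--70.

\bibitem{BF} B.~Brienza and A.~Fino, Generalized K\"ahler manifolds via mapping
tori, arXiv:2305.11075.

\bibitem{BPT} M.~Brunella, J.~V.~Pereira and F.~Touzet, K\"ahler manifolds with
split tangent bundle, \emph{Bull. Soc. Math. France} 134 (2006), 241--252.

\bibitem{CP} F.~Campana and T.~Peternell, Projective manifolds with splitting
tangent bundle, I, \emph{Math. Z.} 241 (2002), 613--637.

\bibitem{DP} J.-P.~Demailly and M.~P\u{a}un, Numerical characterization of the
K\"ahler cone of a compact K\"ahler manifold, \emph{Ann. of Math.} 159 (2004),
1247--1274.

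\bibitem{Dr} S.~Druel, Vari\'et\'es alg\'ebriques dont le fibr\'e tangent est
totalement d\'ecompos\'e, \emph{J. Reine Angew. Math.} 522 (2000), 161--171.

\bibitem{FJ} H.~Fang and J.~Jordan, On canonical metrics of complex surfaces with
split tangent and related geometric PDEs, arXiv:2406.14007.

\bibitem{FT} A.~Fino and A.~Tomassini, Blow-ups and resolutions of strong
K\"ahler with torsion metrics, \emph{Adv. Math.} 221 (2009), 914--935.

\bibitem{GHR} S.~J.~Gates, C.~M.~Hull and M.~Ro\v{c}ek, Twisted multiplets and
new supersymmetric non-linear $\sigma$-models, \emph{Nuclear Phys. B} 248 (1984),
157--186.

\bibitem{Ga} P.~Gauduchon, Le th\'eor\`eme de l'excentricit\'e nulle,
\emph{C. R. Acad. Sci. Paris} 285 (1977), 387--390.

\bibitem{Hopf} H.~Hopf, Enden offener R\"aume und unendliche diskontinuierliche
Gruppen, \emph{Comment. Math. Helv.} 16 (1944), 81--100.

\bibitem{Ho} A.~H\"oring, Uniruled varieties with split tangent bundle,
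\emph{Math. Z.} 256 (2007), 465--479.

\bibitem{Iv} S.~Ivashkovich, Extension properties of meromorphic mappings with
values in non-K\"ahler complex manifolds, \emph{Ann. of Math.} 160 (2004),
795--837; arXiv:math/9704219.

\bibitem{MS} D.~McDuff and D.~Salamon, \emph{$J$-holomorphic curves and
symplectic topology}, 2nd ed., Amer. Math. Soc., 2012.

\bibitem{OA} OpenAI, Universal-cover splitting for compact K\"ahler manifolds,
preprint, September 23, 2026, \url{https://github.com/openai/math}.

\bibitem{OV} L.~Ornea and M.~Verbitsky, \emph{Principles of locally conformally
K\"ahler geometry}, arXiv:2208.07188.

\bibitem{Siu} Y.-T.~Siu, Analyticity of sets associated to Lelong numbers and the
extension of closed positive currents, \emph{Invent. Math.} 27 (1974), 53--156.

\bibitem{St} J.~Streets, Pluriclosed flow on generalized K\"ahler manifolds with
split tangent bundle, \emph{J. Reine Angew. Math.} 739 (2018), 241--276.

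\bibitem{St2} J.~Streets, Pluriclosed flow on K\"ahler manifolds,
arXiv:2611.11614.

\end{thebibliography}
\end{document}
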